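\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bk}{\mathbf{k}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\con}{\mathbin{\lrcorner}}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\ev}{ev}

\begin{document}

\title[Minor-Closed Families of Symmetric Tensors]{Minor-Closed Families of Symmetric Tensors are Defined in Bounded Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
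In characteristic $0$, consider a family of varieties of symmetric tensors, one for each order $d$ and each dimension $n$, that is preserved by linear substitutions and directional derivatives. We prove that finitely many of these varieties determine the whole family. It is therefore cut out set-theoretically in a degree independent of $d$ and $n$, and it has a polynomial-time membership test. This is a symmetric counterpart of the theorems of Draisma and Eggermont on Pl\"ucker varieties, whose existence they left open, and it needs no boundedness hypothesis. We then prove an effective structure theorem for these families. We also show that, for fixed $n$, their ideals are generated in a degree independent of $d$.
\end{abstract}

\maketitle

\section{Introduction}

Let $V$ be a finite-dimensional vector space over an algebraically closed field $\bk$ of characteristic $0$. Write $\bT_d(V)=(\Sym^dV)^*$ for the space of symmetric tensors of order $d$ on $V$. We identify a tensor $T$ with the form $v\mapsto T(v^d)$. A linear map $\phi\colon U\to V$ gives a restriction $\phi^*T\in\bT_d(U)$, and an element $g\in\Sym^cV$ with $c<d$ gives a contraction
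\[
g\con T\in\bT_{d-c}(V),\qquad (g\con T)(a)=T(ga).
\]
Up to a scalar, contraction by a vector is a directional derivative. A {\bf minor} of $T$ is a tensor $\phi^*(w\con T)$, where $w$ is a product of $c\ge 0$ vectors. A minor of a minor is again a minor. A {\bf Veronese family} $X$ consists of nonempty Zariski closed subsets $X_d(V)\subseteq\bT_d(V)$, for all $d\ge1$ and all $V$, such that every minor of a tensor in $X$ is in $X$.

The powers of linear forms give a Veronese family, and so do the forms of border rank at most $r$. Other examples are the forms that depend on at most $r$ linear forms, and the closures of the sets
\begin{equation}\label{osc}
\{\ell_1^{d-k}g_1+\cdots+\ell_r^{d-k}g_r \mid \deg\ell_i=1,\ \deg g_i=k\},
\end{equation}
where we take all forms when $d\le k$. These last are the secant varieties of the osculating varieties of the Veronese embeddings. Intersections, finite unions and joins of Veronese families are Veronese families.

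The corresponding objects for alternating tensors are the Pl\"ucker varieties of Draisma and Eggermont \cite{DE}. They proved that a bounded Pl\"ucker variety is defined set-theoretically by pulling back the equations of one instance, and that membership in it can be tested in polynomial time \cite[Theorems 1.1 and 1.3]{DE}. In \cite[\S1]{DE} they leave open whether these two theorems have a counterpart for symmetric tensors. They do not propose axioms for that case. Our definition keeps the operations that make sense there, restriction and contraction.

Two cases of the problem have been understood. Draisma's theorem \cite{Dr} treats any fixed order $d$. The work of Draisma--Kuttler \cite{DK} and Sam \cite{Sa} treats the secant varieties of the Veronese embeddings for all $d$. These do not cover families such as \eqref{osc} with $k\ge2$, where the order and the number of essential variables are both unbounded. We settle the problem in characteristic $0$ for all Veronese families.

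\begin{theorem}\label{A}
For every Veronese family $X$ there are integers $e$ and $n$ with the following property. For all $d$ and $V$, a tensor $T\in\bT_d(V)$ lies in $X$ if and only if all of its minors in $\bT_{\min(d,e)}(\bk^n)$ lie in $X$. In particular, $X_d(V)$ is defined set-theoretically by polynomials whose degree is bounded independently of $d$ and $V$. Moreover, every descending chain of Veronese families stabilizes.
\end{theorem}

\begin{corollary}\label{algorithm}
For every Veronese family $X$ there is a deterministic algorithm that decides whether a tensor $T\in\bT_d(V)$ lies in $X$, using a number of field operations polynomial in $d$ and $\dim\bT_d(V)$.
\end{corollary}

Our second theorem describes how large a Veronese family can be. Let $\Phi_{s,e}\in\bT_e(\bk^s)$ be the Fermat tensor $x_1^e+\cdots+x_s^e$.

\begin{theorem}\label{B}
Let $r\ge0$ and $e\ge3$, and put
\[
b=\max\Bigl\{e+\tbinom{r+e}{e}^2,\ (3r+1)e^{r+1}\Bigr\}.
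\]
For all $d$ and $V$, every $T\in\bT_d(V)$ satisfies at least one of the following.
\begin{enumerate}
\item The tensor $\Phi_{r+1,e}$ lies in the Zariski closure of the set of minors of $T$ in $\bT_e(\bk^{r+1})$.
\item There is a subspace $R\subseteq V$ of codimension at most $r$ such that $T(v_1\cdots v_d)=0$ whenever at least $b$ of the $v_i$ lie in $R$.
\end{enumerate}
\end{theorem}

For $d\ge b$, condition (2) says that the form of $T$ lies in $(\ell_1,\dots,\ell_r)^{d-b+1}$ for some linear forms $\ell_i$. It follows that every Veronese family other than the family of all tensors consists of such forms, for some fixed $r$ and $b$ (Corollary \ref{cofinal}).

Finally, in a fixed number of variables we obtain an ideal-theoretic bound.

\begin{theorem}\label{C}
For every Veronese family $X$ and every $V$ there is a constant $C(X,V)$ such that, for all $d$, the ideal of $X_d(V)$ is generated in degrees at most $C(X,V)$.
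\end{theorem}

\subsection{Outline of Argument}
Theorem \ref{A} is proved in three steps.
\begin{enumerate}
\item We record a tensor by its values on products of \emph{distinct} members of a sequence of indeterminate vectors. By polarization these values determine membership in $X$. They are indexed by the finite subsets of $\bN$, which are well-quasi-ordered by Higman's lemma. This is set up in \S\ref{sec2}.
\item We divide by leading coefficients, as Ritt does for differential polynomials. This produces finitely many equations that define $X$ away from the families where their leading coefficients vanish (Proposition \ref{generic}). Only the variables have to be well-quasi-ordered, and not the monomials in them.
\item A minimal counterexample argument removes the exceptional families. This is done in \S\ref{sec3}.
\end{enumerate}
The other two theorems rest on a separate fact.
\begin{enumerate}
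\item In \S\ref{sec4} we show that, when $d$ is large, the minors of $T$ of a given small order along a given map $\phi$ are dense in a linear space.
\item In \S\ref{sec5} this turns the absence of a Fermat minor into a nilpotence statement in the apolar algebra of $T$, which gives Theorem \ref{B}.
\item In \S\ref{sec6} we deduce that, in large orders, a Veronese family is stable under contraction by arbitrary forms. Sam's noetherianity theorem then gives Theorem \ref{C}.
\end{enumerate}

\subsection{Relation to previous work}
\begin{itemize}
\item The boundedness hypothesis of \cite{DE} was removed by Nekrasov \cite{Ne}, and half-spin representations are treated in \cite{CDEST}. In these settings each instance embeds in the larger ones, for example by $\omega\mapsto\omega\wedge v$. A Veronese family comes with no maps that raise the order. This is why $\min(d,e)$ appears in Theorem \ref{A}.
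\item Division by leading coefficients and the minimal counterexample argument come from the proof of the Ritt--Raudenbush basis theorem \cite{Kol}. See \cite[\S2]{LS} for an abstract form of the latter argument. The use of Higman's lemma together with increasing maps of $\bN$ goes back to Cohen \cite{Co}; see also \cite{AH}.
\item For a fixed order, a form either has bounded strength or has restrictions that are dense among the forms in a given number of variables \cite{BDE,KZ}. Theorem \ref{B} is a statement of this kind in which derivatives are allowed and the bounds do not depend on the order.
\item Lemma \ref{dense} is close in spirit to Brion's theorem \cite{Br} that the variety of products of $c$ linear forms has no equations of a given degree when $c$ is large. Our bound depends on the number of linear functionals occurring in an equation instead of on its degree. The first half of the proof is the classical argument for generalized Wronskians.
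\item We do not know whether Theorem \ref{A} holds in positive characteristic, or whether the constant in Theorem \ref{C} can be chosen independently of $V$. The proof of Theorem \ref{A} gives no estimate for $e$ and $n$. As in \cite{DE}, finitely many equations of $X$ are built into the algorithm.
\end{itemize}

\subsection{Conventions}
The field $\bk$ is algebraically closed of characteristic $0$, although \S\ref{sec2} and \S\ref{sec3} use only the assumption on the characteristic. The letters $U,V,W$ denote finite-dimensional vector spaces. We write $\bN=\{1,2,\dots\}$ and $[n]=\{1,\dots,n\}$. We speak of the \emph{order} of a tensor and the \emph{degree} of a polynomial in its entries. Inclusions, unions and intersections of families are taken for each $d$ and $V$ separately.

\section{Squarefree Coordinates}\label{sec2}

For $d\ge1$, consider the polynomial ring
\[
\cS_d=\bk[x_A\mid A\subset\bN,\ |A|=d].
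\]
An {\bf equation of order $d$} is a nonzero homogeneous element of $\cS_d$ of positive degree. Given a sequence $v=(v_1,v_2,\dots)$ in $V$, put $v_A=\prod_{i\in A}v_i$. A tensor $T\in\bT_d(V)$ defines a ring homomorphism
\[
\ev_T\colon \cS_d\to\bk[V^{\bN}],\qquad \ev_T(x_A)(v)=T(v_A).
\]
Here $\bk[V^{\bN}]$ is the polynomial ring in the coordinates of $v_1,v_2,\dots$. In particular it is a domain.

\begin{definition}
Let $f$ be an equation of order $e$. A tensor $T\in\bT_d(V)$ belongs to $Z(f)$ if either $d<e$, or $d\ge e$ and $\ev_{w\con T}(f)=0$ for every product $w$ of $d-e$ vectors. For a set $\Sigma$ of equations put $Z(\Sigma)=\bigcap_{f\in\Sigma}Z(f)$. A family is {\bf finitely defined} if it equals $Z(\Sigma)$ for a finite set $\Sigma$.
\end{definition}

The conditions defining $Z(f)$ are polynomial in $T$, hold for $T=0$, and pass to minors. So $Z(\Sigma)$ is a Veronese family.

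Conversely, given a Veronese family $X$, let $I_d(X)$ be the intersection of the kernels of $\ev_T$ over all tensors $T$ of order $d$ in $X$. This ideal contains no nonzero constants. It is homogeneous, since replacing each $v_i$ by $tv_i$ multiplies $\ev_T(x_A)$ by $t^d$. Let $I(X)$ be the set of equations that lie in one of the $I_d(X)$. Since $X$ is closed under contraction by vectors, an equation $f$ lies in $I(X)$ if and only if $X\subseteq Z(f)$.

\begin{lemma}\label{polar}
A tensor $T\in\bT_d(V)$ lies in $X$ if and only if $\ev_T(I_d(X))=0$. Hence $X=Z(I(X))$.
\end{lemma}

\begin{proof}
One direction is the definition. For the other, suppose $T\notin X$ and identify $V$ with $\bk^n$. Choose a polynomial $F$ on $\bT_d(\bk^n)$ that vanishes on $X_d(\bk^n)$ and not at $T$. For $S\in\bT_d(W)$ and $u_1,\dots,u_n\in W$, put
\[
P_S(u_1,\dots,u_n)=F(\phi_u^*S),
\]
where $\phi_u\colon\bk^n\to W$ sends the $i$th basis vector to $u_i$. Then $P_T\ne0$, while $P_S=0$ for all $S$ in $X$. The set $X_d(\bk^n)$ is stable under the diagonal torus, so we may take $F$ to be a weight vector. Then every $P_S$ is homogeneous of some degree $\mu_i$ in $u_i$, and $F$ is homogeneous of a degree $m$ with $\sum\mu_i=md$. We have $m>0$ because $X_d(\bk^n)$ is nonempty.

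Partition $[md]$ into sets $J_i$ of size $\mu_i$. Substitute $u_i=\sum_{j\in J_i}v_j$ in $P_S$, and take the part that is linear in each of $v_1,\dots,v_{md}$. This part is a linear combination of products $S(v_{A_1})\cdots S(v_{A_m})$ with $|A_i|=d$, and its coefficients do not depend on $S$. So it equals $\ev_S(f)$ for a single $f\in\cS_d$, and $f\in I_d(X)$. Setting $v_j=u_i$ for all $j\in J_i$ turns $\ev_T(f)$ into $\mu_1!\cdots\mu_n!\,P_T$. Hence $\ev_T(f)\neq0$.
\end{proof}

We now relate equations of different orders. A {\bf shift} is a pair $\sigma=(\pi,C)$, where $\pi\colon\bN\to\bN$ is strictly increasing and $C\subset\bN$ is a finite set disjoint from $\pi(\bN)$. It acts by the ring homomorphisms
\[
\sigma\colon\cS_e\to\cS_{e+|C|},\qquad x_A\mapsto x_{\pi(A)\cup C}.
\]

\begin{lemma}\label{shift}
Let $f$ be an equation of order $e$, let $\sigma=(\pi,C)$ be a shift, and let $T$ have order $e+|C|$. Then $\ev_T(\sigma f)=0$ if and only if $T\in Z(f)$. In particular, shifts preserve $I(X)$.
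\end{lemma}

\begin{proof}
We have
\[
\ev_T(\sigma f)(v)=\ev_{v_C\con T}(f)(v_{\pi(1)},v_{\pi(2)},\dots).
\]
Since $C$ and $\pi(\bN)$ are disjoint, the vectors $v_i$ for $i\in C$ and the vectors $v_{\pi(j)}$ can all be chosen independently.
\end{proof}

\begin{remark}
This lemma is the reason for using only products of distinct vectors. With all monomials as coordinates, one would also have to contract by powers $v^c$. An equation can vanish on all of those contractions without vanishing on the contraction by a general product $v_1\cdots v_c$.
\end{remark}

Order the variables of $\cS_d$ by declaring $x_A<x_B$ if the largest element of the symmetric difference of $A$ and $B$ lies in $B$. This is a well-order, and shifts preserve it. An equation $f$ can be written uniquely as
\[
f=h\,x_A^m+(\text{terms of degree less than $m$ in $x_A$}),
\]
where $x_A$ is the largest variable in $f$, $m\ge1$, and $h\neq 0$ involves only smaller variables. We call $(A,m)$ the {\bf rank} of $f$ and $h$ its {\bf initial}. The initial is either a nonzero constant or an equation. If $\sigma=(\pi,C)$, then $\sigma f$ has rank $(\pi(A)\cup C,m)$ and initial $\sigma h$. The ranks of equations of a given order are well-ordered by comparing first $x_A$ and then $m$.We also need a partial order on ranks. Say that $(B,m)$ {\bf dominates} $(A,m')$ if $m\ge m'$ and $B=\pi(A)\cup C$ for some shift $(\pi,C)$.

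\begin{example}
The equation $f=x_{12}x_{34}-x_{13}x_{24}$ holds for powers of linear forms. It has rank $(\{3,4\},1)$ and initial $x_{12}$. The shift with $\pi(\bN)=\bN\setminus\{3\}$ and $C=\{3\}$ sends $f$ to $x_{123}x_{345}-x_{134}x_{235}$. This has rank $(\{3,4,5\},1)$ and initial $x_{123}$.
\end{example}

\begin{lemma}\label{wqo}
Every set $\mathcal R$ of ranks has a finite subset $\mathcal R_0$ such that each element of $\mathcal R$ dominates an element of $\mathcal R_0$.
\end{lemma}

\begin{proof}
Encode $A$ by its indicator word, a word of length $\max A$ in the letters $0$ and $1$. Suppose that the word of $A$ is a subsequence of the word of $B$, through an increasing map $\pi\colon[\max A]\to[\max B]$. Extend $\pi$ increasingly to $\bN$, using values greater than $\max B$. Then $\pi^{-1}(B)=A$. So $C=B\setminus\pi(A)$ is disjoint from $\pi(\bN)$, and $B=\pi(A)\cup C$.

By Higman's lemma \cite{Hi}, the words in a finite alphabet are well-quasi-ordered by the subsequence relation. A product of two well-quasi-orders is a well-quasi-order. Hence so is domination, and this is equivalent to the assertion.
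\end{proof}

\begin{proposition}\label{generic}
Let $X$ be a Veronese family. There are a finite set $\Sigma\subseteq I(X)$ and a finite set $H$ of equations, none of which lies in $I(X)$, such that
\[
Z(\Sigma)\subseteq X\cup\bigcup_{h\in H}Z(h).
\]
\end{proposition}

\begin{proof}
Call an equation in $I_d(X)$ \emph{regular} if its initial is not in $I_d(X)$. By Lemma \ref{wqo}, there is a finite set $\Sigma$ of regular equations such that the rank of every regular equation, of any order, dominates the rank of a member of $\Sigma$. Let $H$ consist of the nonconstant initials of the members of $\Sigma$.

Let $T\in Z(\Sigma)$ have order $d$, and assume that $T\notin Z(h)$ for all $h\in H$. Suppose that $T\notin X$. By Lemma \ref{polar}, there is an equation $g\in I_d(X)$ with $\ev_T(g)\ne0$. Choose one of least rank $(B,m)$, and let $a$ be its initial.

We claim that $g$ is regular. If not, then $a$ is an equation in $I_d(X)$ of smaller rank than $g$, so $\ev_T(a)=0$. Then $g-ax_B^m$ lies in $I_d(X)$, is not killed by $\ev_T$, and has smaller rank than $g$. This contradicts the choice of $g$ and proves the claim.

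Thus there are $f\in\Sigma$ and a shift $\sigma$ such that $\sigma f$ has rank $(B,m')$ with $m'\le m$. Let $h$ be the initial of $f$. Lemma \ref{shift} gives
\[
\sigma f\in I_d(X),\qquad \ev_T(\sigma f)=0,\qquad \ev_T(\sigma h)\ne0,
\]
the last statement being trivial if $h$ is constant. Consider
\[
g'=(\sigma h)\,g-a\,x_B^{m-m'}\,(\sigma f).
\]
This is a homogeneous element of $I_d(X)$. Since $\bk[V^{\bN}]$ is a domain, $\ev_T(g')=\ev_T(\sigma h)\ev_T(g)\ne0$. But $g'$ involves no variable larger than $x_B$, and its degree in $x_B$ is less than $m$. This again contradicts the choice of $g$. Hence $T\in X$.
\end{proof}

\section{Proof of Theorem \ref{A}}\label{sec3}

We need one more observation, which comes from Hilbert's basis theorem.

\begin{lemma}\label{chain}
Let $\mathcal C$ be a nonempty set of Veronese families that is totally ordered by inclusion. If the intersection of $\mathcal C$ is finitely defined, then it is a member of $\mathcal C$.
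\end{lemma}

\begin{proof}
Write the intersection as $Z(\Sigma)$ with $\Sigma$ finite. Let $f\in\Sigma$ have order $e$ and involve only indices in $[n]$. The value $\ev_T(f)(v)$ depends only on the restriction of $T$ along the map $\bk^n\to V$ given by $v_1,\dots,v_n$. So a Veronese family $Y$ is contained in $Z(f)$ as soon as $Y_e(\bk^n)$ is. The closed sets $Y_e(\bk^n)$ for $Y\in\mathcal C$ have a smallest member, and it is contained in $Z(f)$. Hence some member of $\mathcal C$ is contained in $Z(f)$. Since $\Sigma$ is finite, some member is contained in $Z(\Sigma)$, and is therefore equal to it.
\end{proof}

\begin{theorem}\label{finite}
Every Veronese family is finitely defined.
\end{theorem}

\begin{proof}
Suppose not. By Lemma \ref{chain} and Zorn's lemma, there is a family $X$ that is minimal among those that are not finitely defined. Take $\Sigma$ and $H$ as in Proposition \ref{generic}. Each $\cS_d$ has countable dimension, so by Lemma \ref{polar} there are finite sets
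\[
\Sigma\subseteq\Sigma_1\subseteq\Sigma_2\subseteq\cdots\subseteq I(X)\qquad\text{with}\qquad X=\bigcap_jZ(\Sigma_j).
\]
Let $h\in H$. Since $h\notin I(X)$, the family $X\cap Z(h)$ is strictly smaller than $X$, and so it is finitely defined. It is the intersection of the chain of families $Z(\Sigma_j)\cap Z(h)$. By Lemma \ref{chain}, $Z(\Sigma_j)\cap Z(h)\subseteq X$ for all large $j$. Choose $j$ so that this holds for every $h\in H$. Since
\[
Z(\Sigma_j)\subseteq Z(\Sigma)\subseteq X\cup\bigcup_{h\in H}Z(h),
\]
we obtain $Z(\Sigma_j)=X$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Write $X=Z(f_1,\dots,f_s)$, where $f_i$ has order $e_i$ and involves only indices in $[n_0]$. Choose $e\geq 1$ with $e\ge e_i$ for all $i$, and put $n=n_0+e$. If $T\in X$, then all of its minors are in $X$.

Suppose that $T\in\bT_d(V)$ is not in $X$. Then there are an index $i$ with $e_i\le d$, a product $w$ of $d-e_i$ vectors, and vectors $v_1,\dots,v_{n_0}$ such that $\ev_{w\con T}(f_i)(v)\ne0$. Put $e'=\min(d,e)$, so that $e'\ge e_i$. Contract $T$ by $d-e'$ of the factors of $w$. Then restrict along a map $\bk^n\to V$ whose image contains $v_1,\dots,v_{n_0}$ and the remaining $e'-e_i$ factors. The result is a minor in $\bT_{e'}(\bk^n)$ that does not lie in $Z(f_i)$. This proves the first assertion.

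For fixed $w$ and $v$, the expression $\ev_{w\con T}(f_i)(v)$ is a polynomial in $T$ of degree at most $\deg f_i$. This gives the degree bound. The statement about chains follows from Theorem \ref{finite} and Lemma \ref{chain}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{algorithm}]
By Theorem \ref{finite}, it is enough to test membership in $Z(f)$ for a fixed equation $f=\sum\lambda_{A_1,\dots,A_m}x_{A_1}\cdots x_{A_m}$ of order $e\le d$. Put
\[
\tilde f(v)=\sum\lambda_{A_1,\dots,A_m}\,v_{A_1}\otimes\cdots\otimes v_{A_m}.
\]
Define subspaces $L_j\subseteq(\Sym^jV)^{\otimes m}$ for $e\le j\le d$ as follows. Let $L_e$ be the span of the values of $\tilde f$. Let $L_{j+1}$ be the span of the spaces $u^{\otimes m}L_j$ for $u\in V$, where the product is taken factor by factor. We have $\ev_{w\con T}(f)(v)=T^{\otimes m}(w^{\otimes m}\tilde f(v))$. So $T\in Z(f)$ if and only if $T^{\otimes m}$ vanishes on $L_d$.

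Let $N=\dim\bT_d(V)$, and note that $\dim\Sym^jV\le N$ for $1\le j\le d$. The space $L_e$ is spanned by the coefficients of $\tilde f$ as a polynomial in the coordinates of $v$. The number of these is polynomial in $N$. The tensors $u^{\otimes m}$ span the symmetric tensors in $V^{\otimes m}$, whose standard basis has at most $N^m$ elements. Each $L_j$ lies in a space of dimension at most $N^m$. Thus a basis of $L_d$ is found by at most $d$ rounds of Gaussian elimination on matrices of size polynomial in $N$.
\end{proof}

\section{Linear Spaces of Minors}\label{sec4}

The products of $c$ vectors usually form a very small subvariety of $\Sym^cV$. We show that a linear map of small rank cannot detect this.

\begin{lemma}\label{dense}
Let $M\ge1$ and $c\ge M^2$, and let $\Lambda\colon\Sym^cV\to\bk^M$ be a surjective linear map. Then the vectors $\Lambda(v_1\cdots v_c)$, for $v_1,\dots,v_c\in V$, are Zariski dense in $\bk^M$.
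\end{lemma}

\begin{proof}
Let $K$ be the function field of $V$, and let $\eta\in K\otimes V$ be the generic vector. For $0\le j\le c$, let $E_j\subseteq K^M$ be the $K$-span of the vectors $\Lambda(\eta^{c-j}a)$ with $a\in\Sym^jV$. Then $E_j\subseteq E_{j+1}$, and the partial derivatives of $K$ map $E_j$ into $E_{j+1}$. Since $c$th powers span $\Sym^cV$, we have $E_0\ne0$.

Suppose that $E_j=E_{j+1}$. Then $E_j$ is stable under the partial derivatives. Take its basis in reduced row echelon form. A derivative of a basis vector lies in $E_j$ and vanishes in all pivot positions, so it is zero. Hence $E_j=K\otimes E$ for a subspace $E\subseteq\bk^M$. This subspace contains $\Lambda(v^c)$ for every $v\in V$, so $E=\bk^M$. We conclude that the $E_j$ increase strictly until they reach $K^M$. In particular $E_{M-1}=K^M$.

Put $j=M-1$. Specializing $\eta$, we find $v\in V$ with $\Lambda(v^{c-j}\Sym^jV)=\bk^M$. Since $j$th powers span $\Sym^jV$, there are $u_1,\dots,u_M\in V$ such that the vectors $\Lambda(v^{c-j}u_i^j)$ form a basis of $\bk^M$. For $y\in\bk^M$, set
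\[
w(y)=v^{c-Mj}\prod_{i=1}^M(v^j+y_iu_i^j).
\]
Binary forms split over $\bk$, so $w(y)$ is a product of $c$ vectors. The partial derivatives of the map $y\mapsto\Lambda(w(y))$ at $y=0$ are the vectors $\Lambda(v^{c-j}u_i^j)$. Hence this map is dominant.
\end{proof}

For $T\in\bT_d(V)$, let $\Ann(T)\subseteq\Sym(V)$ be the apolar ideal. It contains everything of degree greater than $d$, and for $j\le d$ it contains $a\in\Sym^jV$ if and only if $T(a\Sym^{d-j}V)=0$.

\begin{proposition}\label{linear}
Let $T\in\bT_d(V)$, let $\phi\colon U\to V$ be linear, and let $e\geq 1$ satisfy $d-e\ge(\dim\bT_e(U))^2$. The closure of the set of minors $\phi^*(w\con T)$ of order $e$ is the linear space
\[
L=\{\phi^*(g\con T)\mid g\in\Sym^{d-e}V\}.
\]
This space consists of all functionals on $\Sym^eU$ that vanish on $\{a\in\Sym^eU\mid\phi(a)\in\Ann(T)\}$.
\end{proposition}

\begin{proof}
If $L=0$ the first claim is clear. Otherwise apply Lemma \ref{dense} to the surjection $g\mapsto\phi^*(g\con T)$ onto $L$. For the second claim, $a$ is killed by all of $L$ if and only if $T(g\,\phi(a))=0$ for all $g$.
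\end{proof}

\section{Excluding a Fermat Minor}\label{sec5}

We use the following consequence of Koll\'ar's effective Nullstellensatz \cite{Ko}. If an ideal $J$ in a polynomial ring in $s$ variables is generated by forms of degree $e\ge3$, then $u^{e^s}\in J$ for every $u\in\sqrt J$. We also need an elementary lemma.

\begin{lemma}\label{nil}
Let $V\to\mathcal A$ be a linear map to a commutative $\bk$-algebra, and let $j\geq 1$. Suppose that every $(r+1)$-dimensional subspace of $V$ contains a nonzero vector $u$ with $u^j=0$ in $\mathcal A$. Then there is a subspace $R\subseteq V$ of codimension at most $r$ such that every product of $(3r+1)j$ elements of $R$ is zero in $\mathcal A$.
\end{lemma}

\begin{proof}
Let $N$ be the set of $u\in V$ with $u^j=0$ in $\mathcal A$. It is closed under scalar multiplication. Choose a subspace $W$ that is maximal subject to $W\cap N=\{0\}$. Then $\dim W\le r$ by hypothesis. If $v\notin W$, then $W+\bk v$ contains an element of $N$ that is not in $W$. Hence every vector is the sum of an element of $W$ and an element of $N$.

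Let $W_0$ be the span of $W\cap(N+N+N)$, and let $R$ be the set $N+W_0$. Given $u_1,u_2\in N$, write $u_1+u_2=w+u_3$ with $w\in W$ and $u_3\in N$. Then $w=u_1+u_2-u_3\in W_0$. It follows that $R$ is a subspace. Since $V=W+R$, its codimension is at most $r$.

As $\dim W_0\le r$, every $u\in R$ is a sum of at most $3r+1$ elements of $N$. Therefore $u^{(3r+1)j}=0$ in $\mathcal A$. These powers span $\Sym^{(3r+1)j}R$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
If $d<b$, then (2) holds vacuously. So assume that $d\ge b$ and that (1) fails.

Let $U\subseteq V$ be a subspace of dimension $r+1$. Let $J\subseteq\Sym(U)$ be the ideal generated by $\Ann(T)\cap\Sym^eU$, and let $\Gamma\subseteq U^*$ be its zero set. Suppose that $\Gamma$ contains a basis $\xi_0,\dots,\xi_r$ of $U^*$. The functional $a\mapsto\sum_ia(\xi_i)$ on $\Sym^eU$ vanishes on $\Ann(T)\cap\Sym^eU$. We have $\dim\bT_e(U)=\binom{r+e}{e}$, so by Proposition \ref{linear} this functional lies in the closure of the minors of $T$. In the coordinates $\xi_i$ it is $\Phi_{r+1,e}$, contrary to our assumption.

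Hence some nonzero $u\in U$ vanishes on $\Gamma$. By the effective Nullstellensatz, $u^{e^{r+1}}\in J\subseteq\Ann(T)$. We can therefore apply Lemma \ref{nil} with $\mathcal A=\Sym(V)/\Ann(T)$ and $j=e^{r+1}$. It gives a subspace $R$ of codimension at most $r$ with $\Sym^bR\subseteq\Ann(T)$, which is (2).
\end{proof}

For any $r\geq 0$ and $b\geq 1$, let $Y_{r,b}$ consist of the tensors that satisfy condition (2) of Theorem \ref{B}. The condition is closed because Grassmannians are complete. It passes to a minor $\phi^*(w\con T)$ on replacing $R$ by $\phi^{-1}(R)$. Thus $Y_{r,b}$ is a Veronese family.

\begin{corollary}\label{cofinal}
A Veronese family omits $\Phi_{r+1,e}$ for some $e$ if and only if it is contained in $Y_{r,b}$ for some $b$. Every Veronese family other than the family of all tensors is contained in some $Y_{r,b}$.
\end{corollary}

\begin{proof}
Contracting $\Phi_{r+1,e+1}$ by $(1,\dots,1)$ gives $\Phi_{r+1,e}$. So a family that omits some $\Phi_{r+1,e}$ omits one with $e\ge3$, and Theorem \ref{B} applies to each of its tensors. Conversely, $u^b\con\Phi_{r+1,b+1}=\sum_iu_i^bx_i$ is nonzero for every nonzero $u\in\bk^{r+1}$. Hence $\Phi_{r+1,b+1}\notin Y_{r,b}$. Finally, every form is a sum of powers of linear forms, and so is a restriction of a Fermat tensor. A family that contains all Fermat tensors therefore contains all tensors.
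\end{proof}

\section{Ideals of Veronese Families}\label{sec6}

The coordinate ring of $\bT_d(V)$ is $\Sym(\Sym^dV)$. We use the following result of Sam.

\begin{theorem}[{\cite[\S3]{Sa}}]\label{sam}
Fix $V$, and let $J_d\subseteq\Sym(\Sym^dV)$ be a homogeneous ideal for each $d\ge1$. Suppose that, for all $c$, $d$ and $g\in\Sym^cV$, the ring homomorphism induced by multiplication by $g$ maps $J_d$ into $J_{d+c}$. Then the ideals $J_d$ are generated in degrees bounded independently of $d$.
\end{theorem}

In the language of \cite{Sa}, the hypothesis says that $\bigoplus_dJ_d$ is a di-ideal, since the tensors $g^{\otimes m}$ span the symmetric tensors in $(\Sym^cV)^{\otimes m}$. Sam proves that di-ideals are finitely generated under his two products. The product that changes $d$ preserves the degree of a polynomial, so the bound follows.

Our definition only allows contraction by products of vectors, so we must first verify the hypothesis of Theorem \ref{sam}.

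\begin{proposition}\label{stable}
Let $X$ be a Veronese family. There are an integer $d_0$ and a Veronese family $X^\circ\subseteq X$ such that $X^\circ_d(V)=X_d(V)$ for all $d\ge d_0$ and all $V$, and such that $X^\circ$ is closed under contraction by all elements of $\Sym^cV$, for all $c$.
\end{proposition}

\begin{proof}
For $j\ge1$, define $X^{[j]}$ as follows. If $d\ge j$, let $X^{[j]}_d(V)=X_d(V)$. If $d<j$, let $X^{[j]}_d(V)$ be the closure of the set of all minors in $\bT_d(V)$ of tensors of order $j$ in $X$. The maps $T\mapsto\phi^*(w\con T)$ are linear, so the $X^{[j]}$ are Veronese families. They form a descending chain. By Theorem \ref{A}, there is $d_0$ such that $X^{[j]}$ is the same family $X^\circ$ for all $j\ge d_0$.

Fix $d$, $V$ and $g\in\Sym^cV$. Choose $j\ge d_0$ with $j>d+c$ and $j-d\ge(\dim\bT_d(V))^2$. The minors $S=\phi^*(w\con T)$ of tensors $T\in X$ of order $j$ are dense in $X^\circ_{d+c}(V)$. For such an $S$ we have
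\[
g\con S=\phi^*\bigl((w\,\phi(g))\con T\bigr).
\]
By Proposition \ref{linear}, this lies in the closure of the minors of $T$, and hence in $X^\circ_d(V)$. Since $X^\circ_d(V)$ is closed, contraction by $g$ maps all of $X^\circ_{d+c}(V)$ into it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Take $X^\circ$ and $d_0$ as in Proposition \ref{stable}. The sets $X^\circ_d(V)$ are cones, and their ideals satisfy the hypothesis of Theorem \ref{sam}. This bounds the degrees of the generators of the ideal of $X_d(V)$ for all $d\ge d_0$. Hilbert's basis theorem handles the finitely many remaining values of $d$.
\end{proof}

\end{document}
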